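\documentclass[preprint,amsmath,amssymb]{revtex4}
\begin{document}

\title{Kohn's theorem beyond parabolic confinement: magneto-optics of large three-dimensional quantum dots in fields of arbitrary direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The generalized Kohn theorem gives the dipole spectrum of a parabolic quantum dot whatever the electron correlations. We prove an asymptotic version for any smooth three-dimensional confinement, any field direction and every multipole operator. As the electron number $N$ grows, the exact strength function of the Coulomb ground state converges to that of an explicit classical operator. The result holds from fixed density up to the densities at which the dot is only a power of $\log N$ screening lengths wide, so it covers every fixed polynomial trap with a positive definite leading term. In a quartic well the three Kohn lines are replaced by a continuous band, which is found in closed form.
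\end{abstract}

\maketitle

\section{Introduction}

Far-infrared absorption by quantum dots\cite{exp} is largely blind to the electron-electron interaction, because in a parabolic well light moves only the center of mass.\cite{Kohn} Pi, Ancilotto and Lipparini\cite{Pi} worked out this generalized Kohn theorem for three-dimensional (3D) dots in a tilted field; see also the earlier Refs.~\onlinecite{Li}. Their three resonance frequencies are the positive roots of
\begin{equation}
\det\left[{\rm diag}(\omega_x^2,\omega_y^2,\omega_z^2)-\omega^2+i\omega\,\vec\omega_c\times\right]=0 . \label{kohn}
\end{equation}
Later exact results, such as the harmonic potential theorem\cite{Dobson} and a recent one-dimensional converse,\cite{Pan} also single out parabolic wells.

Spectra of anharmonic dots have been computed with mean-field, hydrodynamic or elastic closures of the equations of motion,\cite{anh,Tao} and the cold-fluid model is standard for trapped plasmas.\cite{Dubin} The closest rigorous results I know are those of Golse and Paul\cite{GP} and, in a magnetic field, Ben Porat.\cite{BP} They derive the pressureless Euler-Poisson equation from the $N$-body Coulomb dynamics for well-prepared states. Their error terms do not vanish with the amplitude of the perturbation. They therefore do not determine the absorption spectrum, for which the amplitude goes to zero before $N\to\infty$.

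In this paper Eq.~(\ref{kohn}) is extended to arbitrary confinement, for the linear response of the exact ground state at large $N$. The Coulomb interaction is not softened, and nothing is assumed about the phase, spin, degeneracy or gap of that state. The limiting equation is the familiar cold-fluid one. What is new is the proof that it is exact, over a range of densities whose upper end is optimal up to logarithms. Section II gives the result and some examples, and Secs.~III and IV prove it.

\section{Generalized Kohn theorem for anharmonic 3D dots}

In effective atomic units the Hamiltonian is
\begin{equation}
H=\sum_{j=1}^N\Big\{\tfrac12\pi_j^2+\Omega^2a^2\,U(r_j/a)+g^*\mu_B\vec B\cdot\vec s_j\Big\}+\sum_{i<j}\frac1{|r_i-r_j|},\qquad \Omega^2=\frac N{a^3},
\end{equation}
where $\pi_j$ is the kinetic momentum in the uniform field $\vec B$. The length $a$, which depends on $N$, sets the size of the dot, and $\Omega$ sets its plasma frequency. We write $\vec\omega_c=\Omega b$ and ${\sf B}v=b\times v$. The Zeeman term is arbitrary. The shape $U$ is any $C^2$ function with
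\begin{equation}
c|y|^2\le U(y)\le C(1+|y|)^{n_0} \label{growth}
\end{equation}
for some $c,C,n_0>0$. The ratio of $a$ to the Thomas-Fermi screening length is of order
\[
X=(aN^{1/3})^{1/2}.
\]

Let $W(y)=1/|y|$ and ${\cal D}(\mu)=\iint W(y-y')\,d\mu\,d\mu$. We use the following standard facts.\cite{Ser} Among probability measures, ${\cal E}(\mu)=\int U d\mu+\frac12{\cal D}(\mu)$ has a unique minimizer $\rho$, with compact support $\Sigma$. The function $\zeta=U+W*\rho-{\rm const}$ is nonnegative, vanishes on $\Sigma$ and is locally $C^{1,1}$. Hence $\nabla\zeta=0$ on $\Sigma$, and almost everywhere on $\Sigma$ one has $\nabla^2\zeta=0$ and $\rho=\Delta U/4\pi$. Here $\nabla^2$ is the Hessian.

On vector fields with scalar product $(u,v)_\rho=\int\rho\,\bar u\cdot v$, define
\begin{equation}
{\sf K}u=-\nabla\,\nabla\cdot\big(W*(\rho u)\big).
\end{equation}
This is $4\pi$ times the longitudinal part of $\rho u$. Thus ${\sf K}$ is self-adjoint and $0\le{\sf K}\le\max_\Sigma\Delta U$.

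We probe the dot with $D_f=a\sum_jf(r_j/a)$, where $f$ is $C^1$ with bounded gradient. Linear $f$ gives the dipole operator, and complex $f$ allows circular polarization. Let $\nu_f$ be the positive measure on the real line determined by
\begin{equation}
\int\frac{\nu_f(d\omega)}{\omega-z}=z\,\alpha_f(z),\qquad
\alpha_f(z)=\big(\nabla f,({\sf K}-z^2+iz{\sf B})^{-1}\nabla f\big)_\rho,\qquad {\rm Im}\,z>0. \label{nu}
\end{equation}

\medskip\noindent{\bf Theorem.} {\it There is an absolute constant $p_0$ with the following property. Let $N\to\infty$ with $b$ convergent and
\begin{equation}
a\le CN^{1/3},\qquad X\ge(\log N)^{p_0}, \label{range}
\end{equation}
and let $|0\rangle$ be any ground state. Then for real $f,g$, locally uniformly in $\tau$,
\begin{equation}
\frac{i\Omega}{N}\langle0|[D_f(\tau/\Omega),D_g]|0\rangle\to(\nabla f,\xi(\tau))_\rho, \label{time}
\end{equation}
where $\ddot\xi={\sf B}\dot\xi-{\sf K}\xi$, $\xi(0)=0$ and $\dot\xi(0)=\nabla g$. For complex $f$ and every bounded continuous function $\Gamma$,
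\begin{equation}
\frac1N\sum_n(E_n-E_0)\,|\langle n|D_f|0\rangle|^2\,\Gamma\Big(\frac{E_n-E_0}\Omega\Big)\to\int_0^\infty\Gamma\,d\nu_f . \label{freq}
\end{equation}
The same holds if $U$ is replaced by functions $U_N$ that obey Eq.~(\ref{growth}) uniformly and converge to $U$ in $C^2$ on compact sets.}

\medskip
As in Kohn's theorem, the answer depends only on the confinement and the field.

{\it Parabolic dots.} For a constant vector $e$, the identity $\nabla^2\zeta=0$ gives ${\sf K}e=(\nabla^2U)e$ on $\Sigma$. If $U$ is quadratic, constant fields form an invariant subspace, and Eq.~(\ref{nu}) reduces to Eq.~(\ref{kohn}). The three lines also survive in the limit whenever $\nabla^2U$ is constant on $\Sigma$ alone, as in an artificial molecule made of separated wells of equal curvature.

{\it Fixed traps.} Let the confinement be a fixed polynomial ${\cal V}$ of degree $s\ge2$ with a positive definite leading form. Take $a=N^{1/(s+1)}$ and $U_N(y)=a^{-s}{\cal V}(ay)+{\rm const}$. Then $X\ge N^{1/6}$ and the theorem applies, with $U$ the leading form plus a constant. For $s>2$ the density diverges with $N$, which is why the wide range (\ref{range}) is needed.

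{\it Quartic well.} For ${\cal V}=r^4/4$ one has $\Omega=N^{1/5}$, so $b\to0$ in any fixed field. The set $\Sigma$ is the unit ball, with $4\pi\rho=5|y|^2$. For a unit dipole, $\alpha_f$ is the polarizability of a graded sphere\cite{Sih} with permittivity $\varepsilon(r)=1-wr^2$, where $w=5/z^2$. The radial equation $(r^2\varepsilon\phi')'=2\varepsilon\phi$ has the regular solution $\phi=rF_0(wr^2)$, with
\[
F_0(w)={}_2F_1\Big(\tfrac{5+\sqrt{17}}4,\tfrac{5-\sqrt{17}}4;\tfrac52;w\Big).
\]
Matching at $r=1$ gives
\begin{equation}
\alpha_f=\frac{\varepsilon_e-1}{\varepsilon_e+2},\qquad\varepsilon_e=(1-w)\Big[1+\frac{2wF_0'(w)}{F_0(w)}\Big].
\end{equation}
For $\omega>\sqrt5$ we have $\varepsilon_e>0$, so there is no absorption, and $\alpha_f\to-1/2$ at $\omega=\sqrt5$. For $0<\omega<\sqrt5$, $\phi$ has a logarithmic singularity at $r=\omega/\sqrt5$. The otherwise constant flux ${\rm Im}(r^2\varepsilon\phi'\bar\phi)$ jumps there from zero to a nonzero value, so ${\rm Im}\,\varepsilon_e\ne0$. There is never an atom at $\omega=0$ (Sec.~IV\,C). The limiting dipole spectrum is therefore purely continuous and fills the band from $0$ to $\sqrt5\,\Omega$.

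{\it Optimality.} The theorem fails if $X$ is a small constant. Take $U=|y|^4/4+1$ and measure energies in the units of Sec.~III. Disjoint wave packets spread over $|y|\le X^{-1/3}$ have energy $O(X^{2/3})$ per electron. The Lieb-Thirring inequality\cite{LT} then gives $\int\rho_N^{5/3}\le CX^{2/3}$, where $\rho_N$ is the normalized ground-state density in the variable $y=r/a$. Choose $f$ of compact support and equal to $y_1$ near $\Sigma$. The $m_1$ sum rule $\frac12\int\rho_N|\nabla f|^2$ is then small, whereas Eq.~(\ref{freq}) would give $1/2$.

\section{Ground-state estimates}

Put $R=N^{1/3}$ and $\kappa=a/R\le C$, so that $X^2=\kappa R^2$. Rescaling lengths by $r=\kappa x$ and multiplying energies by $\kappa^2$ gives
\[
H=\sum_j\big[\tfrac12\pi_j^2+V(x_j)+Z_j\big]+\kappa\sum_{i<j}W(x_i-x_j),\qquad V(x)=X^2U(x/R),
\]
with $i[\frac12\pi^2,\pi]=\sqrt\kappa\,{\sf B}\pi$. The Zeeman energy $Z_j$ is shifted so that its lowest value is zero. It commutes with every operator used below.

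Let $\psi$ be the ground state, $E$ its energy, $L=H-E\ge0$ and $\|\Theta\|_L^2=\langle\Theta,L\Theta\rangle$. Brackets $\langle\cdot\rangle$ denote averages in $\psi$. As usual, $\psi$ and $\pi_j\psi$ decay exponentially and $\pi_i\pi_j\psi\in L^2$, which justifies the commutators below as quadratic forms. For a real Lipschitz function $G$,
\begin{equation}
\|G\psi\|_L^2=\tfrac12\langle|\nabla G|^2\rangle . \label{ims}
\end{equation}

Constants $C$ do not depend on $N$, which is taken large. The notation $A\lesssim A'$ means $A\le C(\log N)^kA'$ with an absolute $k$. A quantity is {\it negligible} if it is $O(N^{-q})$ for every $q$. We take $p_0\ge2$, so that $e^{-X}$ is negligible.

\subsection{Energy of a single electron}

The first step combines removal of one electron, as in Lieb's ionization bound,\cite{Lieb} with the isotropic averaging used for classical Coulomb gases.\cite{Ser,Thoma}

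Let $a_0=\frac32+\max_{|y|\le1}U$, and fix $r_1\ge1$ with $cr_1^2\ge2a_0+2$. Choose $U_0$ with bounded Hessian such that $c|y|^2\le U_0\le U$, and $U_0=U$ for $|y|\le r_1+1$. Then $V_0=X^2U_0(x/R)$ satisfies $|\nabla^2V_0|\le C\kappa$. For given positions $x_i$ of $N-1$ electrons, define
\[
\Phi(x)=V_0(x)+\kappa\sum_iW(x-x_i),\qquad m=-\log\int e^{-\Phi},\qquad\varpi=e^{m-\Phi}.
\]
By Jensen's inequality, every probability density $\eta$ satisfies
\begin{equation}
m\le\int\eta\,\Phi+\int\eta\log\eta . \label{jensen}
\end{equation}
The uniform density on $|x|\le R$ gives $m\le a_0X^2$. Hence $\Phi-m\ge c\kappa|x|^2/2$ for $|x|\ge r_1R$, and this region contributes negligibly to the integrals against $\varpi$ below. Inside it the volume is $CN$ and $\varpi(\Phi-m-\log N)\le1/N$. Therefore
\begin{equation}
\int\varpi\,(\Phi-m)_+\le C\log N . \label{entropy}
\end{equation}
Jensen's inequality also gives $\int\varpi(x)[\Phi(x+d)-\Phi(x)]dx\ge0$ for every vector $d$. Averaging over $|d|=s$ with Newton's theorem yields $\int\varpi\sum_i(W(x-x_i)-1/s)_+\le Cs^2$. Consequently
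\begin{equation}
\int\varpi(x)\,\#\{i:|x-x_i|<s\}\,dx\le Cs^3\qquad(s>0). \label{count}
\end{equation}

Take a smooth $0\le\theta\le1$ that vanishes for $|x|\le s_0$ and equals $1$ for $|x|\ge2s_0$. Set
\[
g_x=e^{-\Phi(x)/2}\prod_i\theta(x-x_i),\qquad G_x=g_x\Big/\Big(\int g_{x'}^2dx'\Big)^{1/2}.
\]
For a small constant $s_0$, Eq.~(\ref{count}) gives $\int g_x^2dx\ge e^{-m}/2$, so $G_x^2\le2\varpi(x)$. Normalization removes only the component of the gradient along $g$. Using Eq.~(\ref{count}) on dyadic shells,
\[
\sum_i\int|\nabla_iG_x|^2dx\le C\int\varpi\sum_i(1+|x-x_i|)^{-4}dx\le C.
\]

Let $\Xi$ be any antisymmetric state of $N-1$ electrons. To $G_x\Xi$ add an electron of lowest Zeeman energy, in a fixed radial bump of radius $s_0/2$ magnetically translated to $x$. No other electron is within $s_0$ of $x$. The terms produced by antisymmetrization thus have disjoint supports, and the variational principle gives
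\[
E\|G_x\Xi\|^2\le\langle G_x\Xi,[H_{N-1}+\Phi(x)+C+\epsilon(x)]G_x\Xi\rangle .
\]
Here $\epsilon$ is the average of $V-V_0$ over the bump, and it vanishes for $|x|\le r_1R$. Integrate over $x$, using $\int G_x^2dx=1$, the IMS localization formula and Eq.~(\ref{entropy}). The result is the operator inequality
\[
E\le H_{N-1}+m+C\log N .
\]

Now single out electron $j$ and build $\Phi$ from the others. Fix a radial Schwartz probability density $\eta$ whose Fourier transform is supported in the unit ball, and put
\[
\Phi_\eta=\Phi*\eta,\qquad w_j=(\Phi-\Phi_\eta+V-V_0)(x_j).
\]
Equation (\ref{jensen}) gives $\Phi_\eta\ge m-C$, and Newton's theorem gives $w_j\ge-C\kappa$. On all functions antisymmetric in the other $N-1$ electrons, we obtain, with $\Lambda=C\log N$,
\begin{equation}
L-w_j\ge\tfrac12\pi_j^2-\Lambda,\qquad L\ge\tfrac12\pi_j^2-\Lambda,\qquad L\ge V(x_j)-(a_0+1)X^2 . \label{one}
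\end{equation}

In particular $\langle\pi_j^2\rangle\le2\Lambda$. Use the last inequality and Eq.~(\ref{ims}) with $G=\exp[X(|x_j|/R-r_1)_+]$, for which $|\nabla G|^2\le\kappa G^2$. This gives $\langle G^2\rangle\le C$. Hence $\|(V-V_0)(x_j)\psi\|$ is negligible. The eigenvalue equation and Hardy's inequality also give the crude bound $\|\pi_j^2\psi\|\le N^C$.

\subsection{Local electron numbers}

For $z\in\mathbb Z^3$ let $\vartheta(x)=e^{-|x-z|}$ and $n=n_z=\sum_{i=1}^N\vartheta(x_i)^2$. For an integer $k\ge1$ put $G_j=\vartheta(x_j)n^{k/2}$. Since $|\nabla n|^2\le4n$, Eqs.~(\ref{ims}) and (\ref{one}) give
\[
\sum_j\|\pi_jG_j\psi\|^2\le(2\Lambda+2)\langle n^{k+1}\rangle+2k^2\langle n^k\rangle .
\]
The state $n^{k/2}\psi$ is antisymmetric, so its one-body density matrix is at most $\langle n^k\rangle$. The diamagnetic heat-kernel bound gives ${\rm Tr}\,\vartheta(4\Lambda-\pi^2)_+\vartheta\le C\Lambda^{5/2}$. The left side is therefore at least $4\Lambda\langle n^{k+1}\rangle-C\Lambda^{5/2}\langle n^k\rangle$, and
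\[
\langle n^{k+1}\rangle\le C\Lambda^{3/2}\langle n^k\rangle\qquad(1\le k\le\Lambda^{5/4}).
\]
Since $\sum_z\langle n_z\rangle\le CN$, Markov's inequality shows that $\max_zn_z\le C\Lambda^{3/2}$ outside an event of negligible probability.

Let ${\cal G}_j$ be the event that no unit ball holds more than $C\Lambda^{3/2}$ of the electrons other than $j$. It does not involve $x_j$. On ${\cal G}_j$, for all $x$, all $d$ and $s\ge1$,
\begin{gather}
\sum_{i\ne j}(1+|x-x_i|)^{-3}\lesssim1,\qquad\sum_{i\ne j,\;|x-x_i|<s}(1+|x-x_i|)^{-2}\lesssim\min(s,R),\label{far}\\
\sum_{i\ne j}\frac{{\bf 1}(|x_j-x_i+d|<1)}{|x_j-x_i+d|^2}\lesssim\pi_j^2+1 .\label{hardy}
\end{gather}
The last line is Hardy's inequality, localized around each $x_i$.

Off ${\cal G}_j$ the same bounds hold with an extra factor $N$. If ${\bf 1}'$ is the indicator of that complement, then $\|{\bf 1}'\psi\|$ is negligible, and so is $\|{\bf 1}'\pi_j\psi\|^2\le\|{\bf 1}'\psi\|\,\|\pi_j^2\psi\|$. The complement can thus be ignored in averages over $\psi$. Because $W-W*\eta\le C|x|^{-1}(1+|x|)^{-4}$, we also find
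\begin{equation}
\Big\|\sum_{i\ne j}\frac{{\bf 1}(|x_j-x_i|<1)}{|x_j-x_i|}\psi\Big\|\lesssim1,\qquad\|w_j\psi\|\lesssim\kappa . \label{w}
\end{equation}

\subsection{High momenta}

At high density we need the amplitude of the momentum tail to be of order $\kappa$. Let $\pi=\hat e\cdot\pi_j$ be one component. Take a smooth even $0\le\chi\le1$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Put $P_Q=1-\chi(\pi/Q)$ and $A_Q=\|P_Q\psi\|$. For $Q^2\ge4\Lambda$, Eq.~(\ref{one}) gives
\[
\tfrac14Q^2A_Q^2\le\langle P_Q(L-w_j)P_Q\rangle=\tfrac12\langle[P_Q,[\tfrac12\pi_j^2+\Phi_\eta(x_j),P_Q]]\rangle-{\rm Re}\langle P_Q^2\psi,w_j\psi\rangle .
\]
The kinetic double commutator equals $\kappa|{\sf B}\hat e|^2Q^{-2}\chi'(\pi/Q)^2$.

For the potential one, write $\chi(\pi/Q)$ as a Fourier integral of the magnetic translations $\sigma_h=e^{ih\pi}$. Since $\|[\sigma_h,[\Phi_\eta,\sigma_{h'}]]\|\le|hh'|\sup|\nabla^2\Phi_\eta|$, Eq.~(\ref{far}) bounds its norm by $\lesssim\kappa Q^{-2}$ on ${\cal G}_j$. Moreover, $\Phi_\eta$ changes $\pi$ by at most $1$, so the double commutator is unchanged by a factor $P_{Q/4}$ on each side.

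Together with Eq.~(\ref{w}), these bounds give
\[
A_Q^2\lesssim\kappa Q^{-4}A_{Q/4}^2+\kappa^2Q^{-4}.
\]
Inserting $A_{Q/4}\le1$ yields $A_Q^2\lesssim\kappa$. A second insertion yields $A_Q\lesssim\kappa Q^{-2}$. Summing dyadically,
\begin{equation}
\|\pi\,{\bf 1}(|\pi|>Q)\psi\|\lesssim\kappa/Q\qquad(Q^2\ge256\Lambda). \label{tail}
\end{equation}

\subsection{Charge distribution}

This step is standard.\cite{Ser} The minimum of the classical potential energy is at most $NX^2{\cal E}(\rho)$, as one sees by sampling the points independently from $\rho$. In a minimizing configuration each point minimizes the potential of the trap and the other charges, so it lies in $|x|\le r_1R$. Comparison with spherical averages gives $\sum_{i\ne j}(W(x_i-x_j)-1/s)_+\le Cs^2$ for $s\le1$. The points are thus separated by a constant. Placing disjoint radial bumps on them shows that $E\le NX^2{\cal E}(\rho)+CN$.

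Let $\mu=N^{-1}\sum_j\delta_{y_j}$ with $y_j=x_j/R$, and let $\mu'$ be $\mu$ with each charge smeared over a sphere of radius $1/R$. Newton's theorem, $\zeta\ge0$ and the boundedness of $\rho$ imply that the potential energy is at least
\[
NX^2\big[{\cal E}(\rho)+\tfrac12{\cal D}(\mu'-\rho)-CR^{-2}\big].
\]
It follows that $\langle{\cal D}(\mu'-\rho)\rangle\le CX^{-2}$. For Lipschitz $k$ vanishing at infinity,
\begin{equation}
\Big|\int k\,d(\mu-\rho)\Big|\le C\|\nabla k\|_2\,{\cal D}(\mu'-\rho)^{1/2}+\|\nabla k\|_\infty/R . \label{mf}
\end{equation}
In particular $\rho_N\to\rho$ weakly.

\section{Real-time response}

In the present units $D_f=R\sum_jf(y_j)$, and Eq.~(\ref{ims}) is the $m_1$ sum rule $\|D_f\psi\|_L^2=\frac N2\int\rho_N|\nabla f|^2$. Fix a real $g$. The response of a symmetric operator $O$ to a weak kick by $D_g$ is
\[
{\cal R}_t(O)=i\langle[O(t),D_g]\rangle={\cal R}_0(O)-2\,{\rm Im}\langle O\psi,\varphi_t\rangle,\qquad\varphi_t=(e^{-itL}-1)D_g\psi .
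\]
We consider $t=\tau/\sqrt\kappa$ with $\tau$ bounded. The spectral theorem, with $|e^{is}-1|\le|s|$ and $|e^{is}-1|^2\le\min(4,2|s|)$, and Eq.~(\ref{one}) give
\begin{equation}
|\langle\Theta,\varphi_t\rangle|\le|t|\,\|\Theta\|_L\|D_g\psi\|_L,\qquad\|\varphi_t\|^2+\|\pi_j\varphi_t\|^2\lesssim N/\sqrt\kappa . \label{phi}
\end{equation}

For a smooth, compactly supported real field $u$, let $u_j=u(y_j)$ and $J_u=\frac12\sum_j(u_j\cdot\pi_j+\pi_j\cdot u_j)$. Then $i[H,D_f]=J_{\nabla f}$, and the force balance reads (cf.\ Ref.~\onlinecite{Tao})
\begin{gather}
i[H,J_u]=\sqrt\kappa\,J_{{\sf B}^Tu}-F+T-\frac1{4R^3}\sum_j(\Delta\nabla\cdot u)(y_j),\label{eom}\\
F=\sum_ju_j\cdot\nabla V(x_j)+\kappa\sum_{i<j}(u_i-u_j)\cdot\nabla W(x_i-x_j),\qquad T=\frac1R\sum_j\pi_j\cdot M(y_j)\pi_j .\nonumber
\end{gather}
Here $M$ is the symmetric part of $\nabla u$. Define
\[
v_u(y)=u\cdot\nabla U(y)+\int[u(y)-u(y')]\cdot\nabla W(y-y')\,\rho(y')\,dy' .
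\]
This function is $C^1$ with bounded gradient. It equals $u\cdot\nabla\zeta-\nabla\cdot(W*\rho u)$, so $\nabla v_u={\sf K}u$ almost everywhere on $\Sigma$.

The aim is to close Eq.~(\ref{eom}) in the form
\begin{equation}
\big|{\cal R}_t(i[H,J_u])-\sqrt\kappa\,{\cal R}_t(J_{{\sf B}^Tu})+\kappa\,{\cal R}_t(D_{v_u})\big|\lesssim N\sqrt\kappa\,X^{-1/10}. \label{close}
\end{equation}
At $t=0$ only $T$ contributes, and $|{\cal R}_0(T)|\lesssim N/R=N\sqrt\kappa/X$. By Eq.~(\ref{phi}), it then suffices to split the remainder, applied to $\psi$, into vectors $\Theta$ of one of two types:
\[
{\rm(a)}\ \ \|\Theta\|_L\lesssim\kappa N^{1/2}X^{-1/10},\qquad\qquad{\rm(b)}\ \ |\langle\Theta,\varphi_t\rangle|\lesssim N\sqrt\kappa\,X^{-1/10}.
\]
The last term of Eq.~(\ref{eom}) is bounded by $C$. It is of type (b), because $\|\varphi_t\|\lesssim N\sqrt\kappa\,X^{-3/2}$. From now on $Q=X^{3/5}$, and we shall use the identity
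\begin{equation}
N\,\frac\kappa{RQ}\Big(\frac N{\sqrt\kappa}\Big)^{1/2}=N\sqrt\kappa\,X^{-1/10}. \label{power}
\end{equation}

\subsection{Kinetic stress}

The matrix $M$ is a combination of six fixed projectors $\hat e\otimes\hat e$. It is therefore enough to treat $\sum_j(\pi\gamma\pi)_j$, where $\pi$ is the component along $\hat e$ and $\gamma(x)=R^{-1}\gamma_0(x/R)$ with $\gamma_0\in C_c^\infty$. Put $\pi_<=\pi\chi(\pi/Q)$. Then
\[
\pi\gamma\pi=\pi_<\gamma\pi_<+\pi\gamma\pi P_Q+\pi P_Q\gamma\pi_< .
\]
The operator $P_Q\gamma{\bf 1}(|\pi|\le Q/2)$ involves only Fourier components of $\gamma$ beyond $Q/2$, so its norm is negligible. By Eq.~(\ref{tail}), both $\gamma\pi P_Q\psi$ and $P_Q\gamma\pi_<\psi$ have norm $\lesssim\kappa/(RQ)$. Move the leftmost $\pi$ onto $\varphi_t$ and use Eqs.~(\ref{phi}) and (\ref{power}). The last two terms, summed over $j$, are then of type (b).

For the first term, consider $O=\sum_j\gamma(x_j)\sigma_{h,j}$ with $|h|\le R$, allowing $\gamma$ to be translated by up to $R$. We have
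\[
\|O\psi\|_L^2+\|O^\dagger\psi\|_L^2=\langle[O^\dagger,[H,O]]\rangle .
\]
Let subscripts $\pm$ denote a shift of the argument by $\pm h\hat e$, and let $\delta^2W=W_++W_--2W$. Write $\sigma_h^\dagger\pi_j\sigma_h=\pi_j+\beta$, where $|\beta|\le C\sqrt\kappa\,|h|$. Let $\tilde\Phi=V(x_j)+\kappa\sum_{i\ne j}W(x_j-x_i)$. The real part of the double commutator is the sum of the following three expressions, the first two summed over $j$ and the third over $i\ne j$:
\begin{gather*}
\tfrac12(|\nabla\gamma|^2+|\nabla\gamma_-|^2)+\tfrac12|\beta|^2(\gamma^2+\gamma_-^2)+{\rm Re}\,(\gamma_-^2-\gamma^2)\,\beta\cdot\pi_j,\\
\gamma^2\,\delta^2\tilde\Phi+(\gamma_-^2-\gamma^2)(\tilde\Phi_--\tilde\Phi),\\
-\kappa\,{\rm Re}\;\gamma(x_j)\gamma_-(x_i)\,\delta^2W(x_j-x_i+h\hat e)\,\sigma_{h,i}^\dagger\sigma_{h,j}.
\end{gather*}
The average of the first is $\lesssim R^{-4}+\kappa h^2R^{-2}$.

For the other two, note that $|\delta^2W(x)|\le Ch^2|x|^{-3}$ when $|x|\ge2|h|$. Otherwise it is at most $C|h|\sum_{l=0,\pm1}|x+lh\hat e|^{-2}$. Equations (\ref{far}) and (\ref{hardy}) therefore give, for every $d$,
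\[
\sum_{i\ne j}\langle|\delta^2W(x_j-x_i+d)|\rangle\lesssim|h|+h^2 .
\]
Likewise $|W_--W|\le\frac12|h|(W^2+W_-^2)$ gives $\sum_{i\ne j}\langle|W_--W|\rangle\lesssim|h|R$. In the region involved, $|\nabla V|\le C\kappa R$, $|\nabla^2V|\le C\kappa$ and $|\gamma_-^2-\gamma^2|\le C|h|R^{-3}$. In the third expression the Schwarz inequality removes the translations and only changes $d$. Altogether,
\begin{equation}
\|O\psi\|_L^2\lesssim N\big[R^{-4}+\kappa R^{-2}(|h|+h^2)\big]. \label{shift}
\end{equation}

There is a fixed Schwartz function $\hat\chi_1$ such that $\pi_<=Q\int\hat\chi_1(s)\sigma_{s/Q}\,ds$. Thus
\[
\pi_<\gamma\pi_<=Q^2\iint\hat\chi_1(s)\hat\chi_1(s')\,\gamma(x+s\hat e/Q)\,\sigma_{(s+s')/Q}\,ds\,ds' .
\]
The range $|s|+|s'|>QR$ has negligible operator norm and is of type (b). By Eq.~(\ref{shift}) and the triangle inequality, the rest, summed over $j$, gives a vector with
\[
\|\Theta\|_L\lesssim Q^2N^{1/2}\big(R^{-2}+\sqrt\kappa\,R^{-1}Q^{-1/2}\big)=\kappa N^{1/2}\big(X^{-4/5}+X^{-1/10}\big),
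\]
which is of type (a).

\subsection{Coulomb force}

Split $F=F_1+F_2$, where $F_2$ is the pair term with $W$ replaced by $W(x)\chi(Q|x|)$. Since $|u_i-u_j|\le C|x_i-x_j|/R$,
\[
|F_2|\le\frac{C\kappa}{RQ}\sum_j\sum_{i\ne j}\frac{{\bf 1}(|x_i-x_j|<1)}{|x_i-x_j|^2}.
\]
On ${\cal G}_j$, apply the Schwarz inequality and use Eq.~(\ref{hardy}) for both $\psi$ and $\varphi_t$. Off ${\cal G}_j$, bound each pair term by $C/|x_i-x_j|$ and use Hardy's inequality for ${\bf 1}'\psi$, which gives a negligible contribution. By Eqs.~(\ref{phi}) and (\ref{power}), $F_2\psi$ is of type (b).

For $F_1$, let $k(y,y')=\nabla_y\{[u(y)-u(y')]\cdot\nabla W(y-y')\}$. It satisfies $|k|\le C|y-y'|^{-2}$ and $|\nabla_{y'}k|\le C|y-y'|^{-3}$. Then
\[
\kappa^{-1}\nabla_j(F_1-\kappa D_{v_u})=\frac1N\sum_{i\ne j}k_1(y_j,y_i)-\int k(y_j,y')\rho(y')\,dy' .
\]
Here $k_1=k$ for $|y-y'|>2/(QR)$, and everywhere $|k_1|\le C[|y-y'|+1/(QR)]^{-2}$.

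Divide both kernels with the cutoff $\chi(|y-y'|/\delta)$, where $\delta=X^{-1/4}$. By Eqs.~(\ref{far}) and (\ref{w}), the near parts have root mean square $\lesssim\delta+Q/R$. By Eq.~(\ref{mf}), the difference of the far parts has root mean square at most $C(\delta^{-3/2}X^{-1}+\delta^{-3}R^{-1})$. Since $R\ge X/C$, all these are $\lesssim X^{-1/4}$. Equation (\ref{ims}) now shows that $(F_1-\kappa D_{v_u})\psi$ is of type (a).

This proves Eq.~(\ref{close}). We fix $p_0$ so large that $X^{-1/10}$ times the logarithms hidden in $\lesssim$ tends to zero.

\subsection{Limit and strength function}

Set $q_\tau(f)=\sqrt\kappa\,{\cal R}_t(D_f)/N$, which is the left side of Eq.~(\ref{time}), and $\jmath_\tau(u)={\cal R}_t(J_u)/N$. For $f\in C_c^\infty$ we have shown that
\[
\dot q_\tau(f)=\jmath_\tau(\nabla f),\qquad\dot\jmath_\tau(u)=\jmath_\tau({\sf B}^Tu)-q_\tau(v_u)+o(1),
\]
with $q_0=0$ and $\jmath_0(u)\to(u,\nabla g)_\rho$. For every admissible $f$, Eq.~(\ref{phi}) gives
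\begin{equation}
|q_\tau(f)|\le|\tau|\,\|\nabla f\|_{\rho_N}\|\nabla g\|_{\rho_N}. \label{apriori}
\end{equation}

Let $u_s=e^{s{\sf B}^T}\nabla f$. These fields lie in a fixed space of dimension at most nine. The errors are therefore uniform in $s$, and ${\sf B}$ may be replaced by its limit. Integrating twice,
\[
q_\tau(f)=\int_0^\tau\Big[(u_s,\nabla g)_\rho-\int_0^sq_{s'}(v_{u_{s-s'}})\,ds'\Big]ds+o(1).
\]
Since $\nabla v_u={\sf K}u$ on $\Sigma$, the functional $(\nabla f,\xi(\tau))_\rho$ satisfies the same equation with no error.

Let $\epsilon(\tau)$ be the smallest constant such that, for all admissible $f$,
\[
\limsup_N\ \sup_{0\le s\le\tau}|q_s(f)-(\nabla f,\xi(s))_\rho|\le\epsilon(\tau)\|\nabla f\|_\rho .
\]
It is finite by Eq.~(\ref{apriori}), and it is nondecreasing. Subtract the two integral equations and use Fatou's lemma with $\|\nabla v_{u_s}\|_\rho\le\|{\sf K}\|\,\|\nabla f\|_\rho$. The resulting bound extends from $C_c^\infty$ to all admissible $f$ by Eq.~(\ref{apriori}), and it reads
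\[
\epsilon(\tau)\le\tau\|{\sf K}\|\int_0^\tau\epsilon(s)\,ds .
\]
Gronwall's inequality gives $\epsilon=0$. Negative times are treated in the same way, and Eq.~(\ref{time}) follows.

For a sequence $U_N$, all constants above are uniform. The minimizers $\rho^{(N)}$ are uniformly bounded and supported in $|y|\le r_1$. They converge weakly to $\rho$, by lower semicontinuity and uniqueness. Run the estimates with $\rho^{(N)}$ in place of $\rho$. The corresponding gradients $\nabla v_u$ are bounded and converge locally uniformly, so Eq.~(\ref{apriori}) lets us replace them by their limit.

Finally we pass to frequencies. Let $\nu_N$ be the measure that equals the left side of Eq.~(\ref{freq}) on $\omega>0$, and the reflection of the same measure for $\bar f$ on $\omega<0$. Its mass is $\int\rho_N|\nabla f|^2$. Its Fourier transform $\int e^{-i\omega\tau}d\nu_N$ is the $\tau$ derivative of the left side of Eq.~(\ref{time}) for the pair $(\bar f,f)$, to which that equation extends by bilinearity.

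The vector $({\sf K}^{1/2}\xi,\dot\xi)$ evolves by $e^{-i\tau{\cal L}}$, with the bounded self-adjoint generator
\[
{\cal L}=i\begin{pmatrix}0&{\sf K}^{1/2}\\-{\sf K}^{1/2}&{\sf B}\end{pmatrix}.
\]
The Laplace transform of the equation for $\xi$ identifies $\nu_f$ in Eq.~(\ref{nu}) with the spectral measure of ${\cal L}$ in the vector $(0,\nabla f)$. By Eq.~(\ref{time}), the Fourier transforms of $\nu_N$ converge as distributions to that of $\nu_f$. They are uniformly bounded and the masses converge, so $\nu_N\to\nu_f$ weakly.

If $(\xi_1,\xi_2)\in\ker{\cal L}$, then ${\sf K}\xi_2=0$. Hence $\nabla\cdot(\rho\xi_2)=0$ and $(\nabla f,\xi_2)_\rho=0$. Thus $\nu_f$ has no atom at zero, and restricting to $\omega>0$ proves Eq.~(\ref{freq}).

\section{Summary}

The independence of the absorption spectrum from electron correlations, exact for parabolic dots, has been shown to hold asymptotically for every smooth 3D confinement obeying Eq.~(\ref{growth}). It holds in a magnetic field of any direction and for all multipoles of the density. The limiting spectrum, Eq.~(\ref{nu}), reduces to the three Kohn lines in a parabolic well and is a continuous band in a quartic one. The size condition is optimal up to logarithms.

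The convergence is weak, so it does not resolve line widths that vanish with $N$. The spin channel and strictly two-dimensional dots are not covered.

\end{document}
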